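# Sharp Gap Conditions for Inpainting via Universal Shearlet Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing the $\ell^1$-norm of shearlet coefficients restores an edge across a gap that is sufficiently short compared with the frame elements. Genzel and Kutyniok proved this for universal shearlet systems, which range from wavelets to highly anisotropic shearlets, and asked whether such a condition is necessary.

We show that it is, and we weaken the sufficient condition. For a straight edge and a regular scaling sequence $(\alpha_j)_j$, the critical gap width on scale $j$ is $2^{-\alpha_jj}$ up to constant factors. The same exponent governs masks with arbitrarily many gaps, even if the observed fraction of the image tends to zero. As a consequence, there are masks for which the relative $L^2$-error of shearlet inpainting decays rapidly, while that of wavelet inpainting is asymptotically at least one. For an edge of nonvanishing curvature, the critical exponent of $\alpha$-shearlets is $\max\{\alpha,1\}$.

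## 1 Introduction

An inpainting method fills in missing parts of an image by using a prior. A successful prior for images dominated by edges is sparsity in a directional frame [7]. In seismic imaging, for example, it is used to replace the vertical traces that are lost when receivers are absent [12].

A recovery guarantee describes some masks that a frame can handle. To compare two frames, one must also know which masks they cannot handle. This paper provides both kinds of information for $\ell^1$-analysis minimization.

### 1.1 From Sufficient to Necessary Conditions

Building on the cluster coherence of Donoho and Kutyniok [5], King, Kutyniok and Zhuang [13] studied a line singularity, filtered to frequencies of size $4^j$, with one strip of width $2h_j$ removed. They proved that the relative $L^2$-error tends to zero if $h_j=o(4^{-j})$ for wavelets and if $h_j=o(2^{-j})$ for shearlets. They obtained a negative result for wavelet thresholding and left the case of $\ell^1$-minimization open.

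Genzel and Kutyniok [8] extended the frames of Guo and Labate [10] to *universal shearlet systems*, whose elements have length $2^{-\alpha_jj}$ and width $4^{-j}$. Their Theorem 5.1 asserts rapid decay of the relative $\ell^1$-analysis error if $h_j=o(2^{-(\alpha_j+\varepsilon)j})$. Their Subsection 5.3 poses the problem of necessity.

Later work treats curvilinear singularities with gaps smaller than the frame elements [11], as well as simultaneous inpainting and separation [3, 4]. These results are again sufficient conditions. We know of no earlier lower bound for the error of the $\ell^1$-minimizer in this model.

### 1.2 Our Setting

We keep the frames, the filters and the algorithm of [8]. The edge may now be a smooth graph, and the mask may consist of many strips. For most results we assume that the scaling sequence is *regular*, which is true for all $\alpha$-shearlets with $\alpha>0$ and for wavelets. Some restriction is unavoidable: Proposition 5.4 shows that [8, Theorem 5.1] fails as stated for a strongly oscillating sequence. Theorem 5.2(i) gives a corrected and sharpened version that covers such sequences.

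### 1.3 Asymptotic Inpainting

Our main result, Theorem 5.1, identifies a critical length $\ell_j$. Gaps of width $h_j\ll\ell_j$ cause a relative error of order $(h_j/\ell_j)^N+2^{-Nj}$ for every $N$. Gaps longer than a fixed multiple of $\ell_j$ cause a relative error at least proportional to their total length.

For the lower bound, we cut the edge into almost straight arcs, a standard device in curvelet analysis [2, 5]. The analysis norm is nearly additive over long runs of arcs, so deleting the hidden arcs lowers the objective. No description of the minimizer is needed.

For the upper bound, we replace the indicator function of the mask by a multiplier with vanishing local means. This resembles the use of adaptive weights in irregular sampling [9]. In contrast to large sieve conditions [1, 6], it does not require the missing set to have small density.

### 1.4 Expected Impact

- *Comparison of systems:* Corollary 5.3 proves that shearlets outperform the wavelets of [8] under $\ell^1$-minimization.
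- *Sparse acquisition:* Traces of width $4^{-j}$ at distance $2^{-(1+\varepsilon)j}$ suffice for parabolic shearlets. No randomness is required.
- *Choice of scaling:* On a curved edge, anisotropy beyond parabolic scaling does not improve the critical exponent.

### 1.5 Outline

Section 2 contains the abstract error estimate. Sections 3 and 4 describe the frames and the image model. The main results are stated and proved in Section 5, and Section 6 lists what remains open. The technical proofs are collected in Section 7.

## 2 Abstract Inpainting Framework

### 2.1 Inpainting via $\ell^1$-Minimization

Let $(\psi_\gamma)_{\gamma\in\Gamma}$ be a Parseval frame for $L^2(\mathbb R^2)$. For $\Lambda\subset\Gamma$ put
$$\|g\|_\Lambda=\sum_{\gamma\in\Lambda}|\langle g,\psi_\gamma\rangle|.$$
Thus $\|g\|_\Gamma$ is the $\ell^1$-analysis norm, and $\|g\|_2\le\|g\|_\Gamma$.

Let $f$ be an image with $\|f\|_\Gamma<\infty$, and let $M\subset\mathbb R^2$ be a measurable mask. A function $g\in L^2$ is *feasible* if $g=f$ outside $M$. The recovery $f^\star$ is any feasible function of minimal analysis norm. It exists by weak compactness in $L^2$ and Fatou's lemma. All our results hold for every minimizer.

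### 2.2 Abstract Error Estimate

For a bounded real function $\sigma=\sigma(x_1)$, define the *cluster coherence*
$$\mu(\Lambda,\sigma)=\sup_{\gamma'\in\Gamma}\sum_{\gamma\in\Lambda}|\langle\sigma\psi_\gamma,\psi_{\gamma'}\rangle|.$$
It is subadditive in both arguments. The next lemma is the argument of [13, Section 2]. We record that it applies to every feasible $g$, and that $\sigma$ is arbitrary outside the mask.

**Lemma 2.1.** *If $\sigma=1$ on $M$ and $\mu(\Lambda,\sigma)\le1/4$, then $\|f^\star-g\|_\Gamma\le4\|g\|_{\Lambda^c}$ for every feasible $g$ with $\|g\|_\Gamma<\infty$.*

*Proof.* The function $u=f^\star-g$ vanishes outside $M$. Therefore
$$\langle u,\psi_\gamma\rangle=\langle u,\sigma\psi_\gamma\rangle=\sum_{\gamma'}\langle u,\psi_{\gamma'}\rangle\langle\psi_{\gamma'},\sigma\psi_\gamma\rangle,$$
which gives $\|u\|_\Lambda\le\frac14\|u\|_\Gamma$. By minimality,
$$\|g\|_\Gamma\ge\|g+u\|_\Gamma\ge\|g\|_\Lambda-\|u\|_\Lambda+\|u\|_{\Lambda^c}-\|g\|_{\Lambda^c}.$$
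Hence $\frac12\|u\|_\Gamma\le\|u\|_{\Lambda^c}-\|u\|_\Lambda\le2\|g\|_{\Lambda^c}$. ∎

## 3 Universal Shearlets

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and call $\operatorname{supp}\hat g$ the *spectrum* of $g$. Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on the frame, the edge and fixed exponents. They never depend on the scale or the mask. Estimates are asserted for all sufficiently large scales. A quantity is *negligible* if it is $O(2^{-Nj})$ for every $N$.

### 3.1 Construction

A *scaling sequence* satisfies $\alpha_0=0$, and $i\alpha_i\in\mathbb Z$, $i\alpha_i\le2i-1$ for $i\ge1$. As in [8, Theorem 5.1], we always assume $\liminf\alpha_i>0$. Set
$$\lambda_i=4^i,\qquad a_i=2^{\alpha_ii},\qquad L_i=\lambda_i/a_i,\qquad V_i=\sqrt{a_i\lambda_i}.$$
The sequence is *regular* if
$$a_j\lesssim a_i\lesssim4^{i-j}a_j\qquad(i\ge j).$$
This holds whenever $a_j\asymp2^{\alpha j}$ with $0<\alpha\le2$. *Parabolic shearlets* have $\alpha_j=1$, and *wavelets* have $\alpha_j=2-1/j$.

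Let $0\le\hat\phi\le1$ be smooth, equal to $1$ on $[-\frac1{16},\frac1{16}]$ and supported in $[-\frac18,\frac18]$. Put $\hat\Phi=\hat\phi\otimes\hat\phi$ and
$$W(\xi)=\big(\hat\Phi(\xi/4)^2-\hat\Phi(\xi)^2\big)^{1/2}.$$
As in [8], $W$ is taken to be smooth. It is supported in $\frac1{16}\le|\xi|_\infty\le\frac12$ and equals $1$ on $\frac18\le|\xi|_\infty\le\frac14$. Let $v$ be smooth and supported in $[-1,1]$, with $\sum_n|v(\cdot-n)|^2=1$ and with $v-1$ vanishing to infinite order at $0$.

On scale $i\ge1$ there are three kinds of elements, each indexed by a shear $l\in\mathbb Z$ and a translation $k\in\mathbb Z^2$.

- *Vertical elements* have $|l|<L_i$ and
$$\hat\psi_\gamma(\xi)=V_i^{-1}W(\xi/\lambda_i)\,v(L_i\xi_1/\xi_2-l)\,e^{-2\pi\mathrm i\xi\cdot x_\gamma},\qquad x_\gamma=\Big(\frac{k_1}{a_i},\frac{k_2-lk_1}{\lambda_i}\Big).$$
- *Horizontal elements* arise from these by interchanging the coordinates.
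- *Boundary elements* have $l=\pm L_i$. Their angular factor is $v(L_i\xi_1/\xi_2-l)$ for $|\xi_1|\le|\xi_2|$ and $v(L_i\xi_2/\xi_1-l)$ elsewhere. The prefactor is $(2V_i)^{-1}$, and $x_\gamma=\frac12\big((k_1-lk_2)/\lambda_i,\,k_2/a_i\big)$.

Together with low-frequency elements with spectrum in $[-\frac12,\frac12]^2$, these form a Parseval frame of Schwartz functions [8, Theorem 3.4]. We write $x_\gamma=(t_\gamma,y_\gamma)$ for the center of any element. Elements that differ only in $k$ form an *orientation*. Scale $i$ has $4L_i$ orientations.

*Remark:* The boundary prefactor printed in [8] is larger by $\sqrt2$. Ours is the one required by the Jacobian $4V_i^2$ of the substitution in [8, Subsection 7.1]. Our theorems hold with either choice. The change multiplies some coefficients by $\sqrt2$, which affects only constants, because $\sqrt2/4<1/2$ in the proof of Lemma 2.1.

### 3.2 Tangential and Transversal Elements

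Fix a slope bound $S$. If $L_i\to\infty$, any $S\ge1$ is allowed. Otherwise we take $S=1$. A horizontal element whose spectrum misses the cone $\{|\xi_1|<S|\xi_2|\}$ is called *transversal*. All other elements on scales $i\ge1$ are called *tangential*. The following two lemmas are proved in Subsection 7.1.

**Lemma 3.1.** *On scale $i$ we can write*
$$\psi_\gamma(x)=V_i\,\Theta_\gamma\big(B_\gamma(x-x_\gamma)\big),\qquad|\det B_\gamma|=V_i^2,\qquad a_i|y_1|\lesssim|B_\gamma y|\lesssim\lambda_i|y|,$$
*where $\Theta_\gamma$ and $B_\gamma$ depend only on the orientation. The functions $\hat\Theta_\gamma$ are supported in a fixed ball, and their derivatives of each order are uniformly bounded. Within an orientation, the points $B_\gamma x_\gamma$ are uniformly separated.*

*For tangential elements, $|\xi_2|\asymp\lambda_i$ on the spectrum, and*
$$B_\gamma y=\big(a_iy_1,\ \lambda_i(y_2-s_\gamma y_1)\big).$$
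*The slopes $s_\gamma$ are bounded, and those of different orientations on scale $i$ are $1/L_i$-separated.*

In particular, $\|\psi_\gamma\|_{L^1}\lesssim1/V_i$, and $\sum_k|\psi_\gamma|\lesssim V_i$ within an orientation.

**Lemma 3.2.** *Fix $S_0<S$. Let $|s|\le S_0$ and $\partial_s=\partial_1+s\partial_2$. For $\gamma$ on scale $i$, put $D_\gamma=\lambda_i$ if $\gamma$ is transversal and $D_\gamma=\lambda_i|s-s_\gamma|$ if it is tangential. There is a constant $C_0$ with the following property. If $n=0$, or $\gamma$ is transversal, or $D_\gamma\ge C_0a_i$, then every Schwartz function $g$ satisfies*
$$|\langle g,\psi_\gamma\rangle|\le C_{n,N}V_iD_\gamma^{-n}\int|\partial_s^ng(x)|\,\langle B_\gamma(x-x_\gamma)\rangle^{-N}dx.$$
*The sum over the orientation of $\gamma$ is then at most $C_nV_iD_\gamma^{-n}\|\partial_s^ng\|_{L^1}$.*

## 4 Image Model on $L^2(\mathbb R^2)$

### 4.1 Edge Distribution and Masks

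Let $0\ne w\in C_c^\infty(-\rho,\rho)$ with $0\le w\le1$. Let $\varphi\colon\mathbb R\to\mathbb R$ be smooth, with bounded derivatives of all positive orders and $\sup|\varphi'|<S$. The edge is the distribution
$$\langle\mathcal C,g\rangle=\int w(t)\,g(t,\varphi(t))\,dt.$$
The model of [8] is $\varphi=0$. We define the *critical length* $\ell_j$ in two cases.

- **(A)** Either $\varphi$ is affine, or $a_j\gtrsim2^j$. Then $\ell_j=1/a_j$.
- **(B)** $\varphi''\ne0$ on $[-\rho,\rho]$, and $a_j\lesssim2^j$. Then $\ell_j=2^{-j}$.

A mask $M$ has *mesh $h$ on scale $j$* if $M\subset E\times\mathbb R$ for a measurable set $E$ such that
$$|I\setminus E|\ge\min\{h/2,\,4^{-j}\}\quad\text{for every interval $I$ of length }h.$$
The single gap $\mathscr M_h=\{|x_1|\le h\}$ has mesh $4h$. For $h\ge4^{-j}$, the *trace mask*
$$\mathscr T_{j,h}=\{x:\ x_1\notin h\mathbb Z+[0,4^{-j}]\}$$
has mesh $h$, although it leaves only the fraction $4^{-j}/h$ of the image visible.

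### 4.2 Filter Decomposition

Following [8], define the image $f_j$ by $\hat f_j(\xi)=\hat{\mathcal C}(\xi)W(\xi/\lambda_j)$. Choose $\omega\in C_c^\infty(-S,S)$ equal to $1$ near the closure of $\varphi'(\mathbb R)$, and define an auxiliary image by
$$\hat f_j^\circ(\xi)=\hat f_j(\xi)\,\omega(\xi_1/\xi_2).$$
Its coefficients vanish outside the set $\Gamma_j^\circ$ of tangential indices on the scales $j-1,j,j+1$. The next lemma is proved in Subsection 7.2.

**Lemma 4.1.**

(a) *$\|f_j-f_j^\circ\|_\Gamma$ is negligible.*

(b) *We have $f_j^\circ(x)=\lambda_jH_j\big(x_1,\lambda_j(x_2-\varphi(x_1))\big)$, where $(H_j)_j$ is bounded in the Schwartz space. For fixed $\delta>0$, its Schwartz seminorms over $\{\operatorname{dist}(x_1,\operatorname{supp}w)\ge\delta\}$ are negligible.*

(c) *For $g\in\{f_j,f_j^\circ\}$, uniformly in $t$,*
$$\lambda_j\big(c\,w(t)^2-o(1)\big)\le\int|g(t,x_2)|^2dx_2\le C\lambda_j.$$

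Multiplication by a bounded function of $x_1$ does not enlarge the range of $\xi_2$ in the spectrum. Hence there is a constant $i_0\ge2$ with the following property.

**(O)** If $g$ is $f_j^\circ$ or a tangential element on scale $j$, then $\sigma(x_1)g$ is orthogonal to all elements on scales below $j-i_0$, and to all tangential elements on scales above $j+i_0$.

## 5 A Threshold Theorem for Image Inpainting

Let $f_j^\star$ be a recovery of $f_j$ for a mask $M_j$, and put
$$\mathcal E_j=\frac{\|f_j^\star-f_j\|_\Gamma}{\|f_j\|_\Gamma}.$$
As in [8], inpainting is *asymptotically perfect* if $\mathcal E_j$ is negligible.

**Theorem 5.1.** *Let the scaling sequence be regular, and assume (A) or (B).*

(i) *In case (A), let $M_j$ be any mask of mesh $h_j$ on scale $j$. In case (B), let $M_j=\mathscr M_{h_j}$. Then, for every $N$,*
$$\mathcal E_j\le C_N\big((h_j/\ell_j)^N+2^{-Nj}\big).$$

(ii) *For every $w_0>0$ there are $c,C>0$ with the following property. If $M_j\supset E_j\times\mathbb R$, where $E_j\subset\{w\ge w_0\}$ is a union of disjoint intervals of length at least $C\ell_j$, then*
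$$\mathcal E_j\ge c\,|E_j|.$$

(iii) *If $M_j=\mathscr T_{j,h_j}$ with $\ell_j\le h_j\le1$, then*
$$\frac{\|f_j^\star\|_\Gamma}{\|f_j\|_\Gamma}\le C\frac{\ell_j}{h_j},\qquad\frac{\|f_j^\star-f_j\|_2}{\|f_j\|_2}\ge1-C\frac{\ell_j}{h_j}.$$

For a single gap we can be more precise.

**Theorem 5.2.** *Let $M_j=\mathscr M_{h_j}$.*

(i) *Let $\varphi$ be affine. The scaling sequence need not be regular. There is $c>0$ such that inpainting is asymptotically perfect whenever*
$$h_j\le c/\max\{a_{j-1},a_j,a_{j+1}\}.$$

(ii) *Let the scaling sequence be regular. Assume (A), $w(0)>0$ and $8^{-j}\le h_j\le1$. Then*
$$\frac{\|f_j^\star-f_j\|_2}{\|\mathbf 1_{M_j}f_j\|_2}\longrightarrow\begin{cases}0&\text{if }h_j/\ell_j\to0,\\1&\text{if }h_j/\ell_j\to\infty.\end{cases}$$
*In the second case the minimizer leaves the gap essentially empty:*
$$\|\mathbf 1_{M_j}f_j^\star\|_2\lesssim(\ell_j/h_j)^{1/2}\,\|\mathbf 1_{M_j}f_j\|_2.$$

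Part (ii) also explains why we normalize by the missing energy. If $\ell_j\ll h_j\ll1$, then the error is $o(\|f_j\|_2)$ although essentially nothing has been restored.

**Corollary 5.3.**

(a) *Let $\varphi$ be affine, $w(0)>0$ and $M_j=\mathscr M_{h_j}$, and let the scaling sequence be regular. There are $0<c<C$ such that inpainting is asymptotically perfect if $h_j\le c\,2^{-\alpha_jj}$ for all large $j$, and is not asymptotically perfect if $h_j\ge C\,2^{-\alpha_jj}$ for infinitely many $j$.*

(b) *Let $\sup|\varphi'|<1$ and $M_j=\mathscr T_{j,2^{-\beta j}}$ with $1<\beta<2$. Then $\|f_j^\star-f_j\|_2/\|f_j\|_2$ is negligible for parabolic shearlets, whereas its lower limit is at least $1$ for wavelets.*

*Proof.* For (a), use Theorem 5.2(i), and use Theorem 5.1(ii) with $E_j=[-C\ell_j,C\ell_j]$ and $w_0=w(0)/2$. For (b), use Theorem 5.1(i) and (iii), together with $\|\cdot\|_2\le\|\cdot\|_\Gamma$. Here $\|f_j\|_2\gtrsim1$ by Lemma 4.1(c), and $\|f_j\|_\Gamma\lesssim4^j$ by Proposition 5.5(d) below. ∎

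The neighboring scales cannot be omitted from Theorem 5.2(i). The following example is verified in Subsection 7.4.

**Proposition 5.4.** *Let $\varphi=0$, $w(0)>0$ and $M_j=\mathscr M_{h_j}$. Put*
$$(a_j,h_j)=\begin{cases}(2^{\lfloor j/4\rfloor},\,2^{-j/2})&j\text{ even},\\(4^j/2,\,8^{-j})&j\text{ odd}.\end{cases}$$
*Then $\liminf\alpha_j=1/4$ and $h_j=o(2^{-(\alpha_j+1/8)j})$, but $\mathcal E_j\gtrsim2^{-3j/2}$ for even $j$.*

In the rest of this section we drop the index $j$ from $f,f^\circ,f^\star,\Gamma^\circ,M,h,\ell,a,\lambda,V$. We put
$$U=V/a=\lambda/V\ge1.$$

### 5.1 Clustered Sparsity

In this subsection the scaling sequence is regular, and (A) or (B) holds. In both cases,
$$\lambda\ell\ge1,\qquad1\lesssim(a\ell)^{-1}\lesssim\lambda\ell,\qquad\lambda\ell^2\|\varphi^{(n)}\|_\infty\le C_n\quad(n\ge2).\tag{5.1}$$

Choose $0\le b\in C_c^\infty(-1,1)$ with $\sum_{p\in\mathbb Z}b(\cdot-p)=1$, and cut the image into the *arcs*
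$$g_p(x)=b(x_1/\ell-p)\,f^\circ(x).$$
Let $P=\{p\in\mathbb Z:|p\ell|\le\rho\}$, and write $g_Q=\sum_{p\in Q}g_p$ for $Q\subset P$.

Let $T_p$ be the affine function tangent to $\varphi$ at $p\ell$, and let $s_p$ be its slope. A tangential element has the axis $A_\gamma(t)=y_\gamma+s_\gamma(t-t_\gamma)$. We measure its distance from the $p$-th arc by
$$d_p(\gamma)=1+a|t_\gamma-p\ell|+\lambda\ell|s_\gamma-s_p|+\lambda|A_\gamma(p\ell)-\varphi(p\ell)|.$$
For all other elements put $d_p(\gamma)=1+|t_\gamma/\ell-p|$. Our clusters are built from the sets
$$\Lambda_p(R)=\{\gamma\in\Gamma^\circ:d_p(\gamma)\le R\},\qquad R\ge1.$$

**Proposition 5.5.**

(a) *$\|f-g_P\|_\Gamma$ is negligible, and $\sum_\gamma d_p(\gamma)^N|\langle g_p,\psi_\gamma\rangle|\le C_NU$ for all $p$ and $N$.*

(b) *$\#\Lambda_p(R)\lesssim R^3/(a\ell)$.*

(c) *There is a map $\pi\colon\Gamma\to P$ with $|p-\pi(\gamma)|\lesssim d_p(\gamma)$ for all $p\in P$.*

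(d) *All coefficients of $f$ and $f^\circ$ are $O(V\ell)$, and $\|f\|_\Gamma\asymp U/\ell$.*

The proof is given in Subsection 7.3. A first consequence is that different parts of the edge use almost disjoint sets of coefficients.

**Lemma 5.6.** *Let $Q\subset P$ be a union of $n\ge1$ blocks of consecutive integers, and let $\Delta=\pi^{-1}(Q)$. Then*
$$\|g_Q\|_{\Delta^c}+\|f-g_Q\|_\Delta\lesssim nU,\tag{5.2}$$
$$\|f\|_\Gamma\ge\|g_Q\|_\Gamma+\|f-g_Q\|_\Gamma-CnU.\tag{5.3}$$

*Proof.* Let $r_p\ge1/2$ be the distance from $p$ to the boundary of $Q+[-\frac12,\frac12]$. This boundary has at most $2n$ points, so $\sum_pr_p^{-2}\lesssim n$.

If $p\in Q$ and $\gamma\notin\Delta$, or if $p\in P\setminus Q$ and $\gamma\in\Delta$, then $r_p\le|p-\pi(\gamma)|\lesssim d_p(\gamma)$. Proposition 5.5(a) with $N=2$ now gives (5.2).

For (5.3), add the two inequalities
$$\|f\|_\Delta\ge\|g_Q\|_\Delta-\|f-g_Q\|_\Delta,\qquad\|f\|_{\Delta^c}\ge\|f-g_Q\|_{\Delta^c}-\|g_Q\|_{\Delta^c},$$
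and apply (5.2). ∎

### 5.2 Cluster Coherence

For $\Lambda\subset\Gamma^\circ$, define the *overlap*
$$O_\Lambda(x)=\sum_{\gamma\in\Lambda}|\psi_\gamma(x)|/V_{i(\gamma)},$$
where $i(\gamma)$ is the scale of $\gamma$.

**Proposition 5.7.** *Let $\Lambda\subset\Gamma^\circ$. In (b) and (c), let the scaling sequence be regular.*

(a) *If $O_\Lambda\le\Omega$ on $E\times\mathbb R$, then $\mu(\Lambda,\mathbf 1_E)\lesssim\Omega\big(|E|\max\{a_{j-1},a_j,a_{j+1}\}\big)^{1/2}$.*

(b) *If $O_\Lambda\le\Omega$ on $\mathbb R^2$ and $E$ is an interval, then $\mu(\Lambda,\mathbf 1_E)\lesssim\Omega\,a\,(|E|+1/\lambda)$.*

(c) *Suppose that each interval of length $1/a$ contains $t_\gamma$ for at most $\Omega$ indices $\gamma\in\Lambda$. If $M$ has mesh $h\le1/a$, then there is a bounded $\sigma$ with $\sigma=1$ on $M$ and $\mu(\Lambda,\sigma)\lesssim\Omega\sqrt{ah}$.*

*Proof.* By subadditivity, we may assume that $\Lambda$ lies on one scale $i\in\{j-1,j,j+1\}$; the multiplier in (c) will not depend on $i$. In this proof, $a,\lambda,V$ refer to scale $i$. Fix $\gamma'$ on a scale $i'$, with parameters $a',\lambda',V'$, and set
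$$G_\gamma(t)=\int\psi_\gamma(t,x_2)\overline{\psi_{\gamma'}(t,x_2)}\,dx_2,\qquad\text{so that}\quad\langle\sigma\psi_\gamma,\psi_{\gamma'}\rangle=\int\sigma G_\gamma.$$

**Step 1: Slices, and part (a).** By Plancherel's theorem in $x_2$, all $G_\gamma$ vanish unless the spectrum of $\psi_{\gamma'}$ contains a point $\xi$ with $|\xi_2|\asymp\lambda$. We assume that it does and, by (O), that $i'\ge i-i_0$.

Since $\xi=B_{\gamma'}^\top\eta$ with $|\eta|\lesssim1$, the second column of $B_{\gamma'}$ has length $\gtrsim\lambda$. Lemma 3.1 therefore gives
$$\sup_t\int|\psi_{\gamma'}(t,x_2)|\,dx_2\lesssim V'/\lambda.\tag{5.4}$$
Part (a) follows, because
$$\sum_{\gamma\in\Lambda}\Big|\int_EG_\gamma\Big|\le\Omega V\int_{E\times\mathbb R}|\psi_{\gamma'}|\lesssim\Omega V\min\Big\{\frac{|E|V'}{\lambda},\frac1{V'}\Big\}\le\Omega\sqrt{a|E|}.$$

**Step 2: Fine scales, and part (b).** From now on the sequence is regular, so
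$$a\lesssim a',\qquad VV'/\lambda\lesssim a\lambda'/\lambda.\tag{5.5}$$
If $i'>i+i_0$, then by (O) we may assume that $\gamma'$ is transversal. In this case $|\xi_1|\ge\lambda'/16$ on its spectrum, whereas $|\xi_1|\le\lambda/2$ on the spectrum of $\psi_\gamma$. Thus $\hat G_\gamma$ vanishes on $[-\lambda'/32,\lambda'/32]$.

Fix a Schwartz function $\kappa_0$ with integral $1$ and spectrum in $[-\frac1{32},\frac1{32}]$, and put $\kappa=\lambda'\kappa_0(\lambda'\cdot)$. For every bounded function $q$,
$$\int(q*\kappa)\,G_\gamma=\int(q*\kappa)\,G_\gamma'=0\qquad(i'>i+i_0).\tag{5.6}$$

Under the hypothesis of (b), (5.4) and (5.5) give $\sum_\gamma|G_\gamma(t)|\lesssim\Omega a\lambda'/\lambda$ for all $t$. For $i'\le i+i_0$, integration over $E$ gives the bound $\Omega a|E|$. For $i'>i+i_0$, (5.6) allows us to replace $\mathbf 1_E$ by $\mathbf 1_E-\mathbf 1_E*\kappa$. This function has $L^1$-norm $O(1/\lambda')$, which gives the bound $\Omega a/\lambda$.

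**Step 3: The variation of $G_\gamma$.** Put $\theta_\gamma=\langle a(t_\gamma-t_{\gamma'})\rangle^{-2}$. We claim that
$$\|G_\gamma\|_{L^1}\lesssim\theta_\gamma\,V/V',\qquad\|G_\gamma'\|_{L^1}\lesssim\theta_\gamma\,VV'/\lambda.\tag{5.7}$$
Write $z=B_\gamma(x-x_\gamma)$ and $z'=B_{\gamma'}(x-x_{\gamma'})$. Since $a\lesssim a'$, Lemma 3.1 shows that $\langle z\rangle^{-2}\langle z'\rangle^{-2}\lesssim\theta_\gamma$. Hence $|\psi_\gamma\psi_{\gamma'}|\lesssim\theta_\gamma VV'\langle z'\rangle^{-3}$, and the first bound follows.

For the second, let $\mathbf e=(1,s_\gamma)$. A derivative in $x_2$ integrates to zero, so $G_\gamma'$ is the $x_2$-integral of $\mathbf e\cdot\nabla(\psi_\gamma\overline{\psi_{\gamma'}})$. The modulus of this integrand is at most a constant times
$$\theta_\gamma VV'\,\langle z_2\rangle^{-2}\Big(|B_\gamma\mathbf e|\langle z\rangle^{-2}+|B_{\gamma'}\mathbf e|\langle z'\rangle^{-2}\Big).$$
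Integrate first along the lines $x=(0,y)+t\mathbf e$. On each of them $z_2$ is constant, and each term in the bracket has integral at most $\pi$. The remaining integral of $\langle z_2\rangle^{-2}$ over $y$ equals $\pi/\lambda$. This proves (5.7).

**Step 4: Part (c).** Let $E$ be the set from the definition of mesh, and let $I_n=[nh,(n+1)h)$. Define
$$\sigma=1-\sum_n\frac{h}{|I_n\setminus E|}\mathbf 1_{I_n\setminus E},\qquad\Sigma(t)=\int_0^t\sigma.$$
Then $\sigma=1$ on $E$, and $\sigma$ has mean zero on each $I_n$. Consequently,
$$|\Sigma|\le h,\qquad|\sigma|\le\max\{2,4^jh\},\qquad\int\sigma G_\gamma=-\int\Sigma\,G_\gamma'.$$

If $4^jh\le2$, then (5.7) gives
$$\Big|\int\sigma G_\gamma\Big|\lesssim\theta_\gamma\min\{V/V',\ hVV'/\lambda\}\le\theta_\gamma\sqrt{ah}.$$

Now let $4^jh>2$. By (5.5) and (5.7), $\|G_\gamma'\|_{L^1}\lesssim\theta_\gamma a\lambda'/\lambda$. For $i'\le i+i_0$ we use $|\Sigma|\le h$. For $i'>i+i_0$ we use (5.6) and
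$$\|\Sigma-\Sigma*\kappa\|_\infty\lesssim\|\sigma\|_\infty/\lambda'\lesssim h\lambda/\lambda'.$$
In both cases $|\int\sigma G_\gamma|\lesssim\theta_\gamma ah\lesssim\theta_\gamma\sqrt{ah}$. Since $\sum_{\gamma\in\Lambda}\theta_\gamma\lesssim\Omega$, part (c) follows. ∎

### 5.3 Admissible Gap Sizes

*Proof of Theorem 5.1(i).* Put $\epsilon=h/\ell+2^{-j}$. Since $\mathcal E_j\le2$, we may assume that $\epsilon$ is smaller than a fixed constant. Let $\Lambda=\bigcup_{p\in P}\Lambda_p(R)$. Lemma 4.1(a) and Proposition 5.5 give
$$\|f\|_{\Lambda^c}\le C_N(R^{-N}+2^{-Nj})\|f\|_\Gamma.$$
We will find $\sigma$ with $\sigma=1$ on $M$ and $\mu(\Lambda,\sigma)\lesssim R^4\sqrt\epsilon$. The theorem then follows from Lemma 2.1 with $g=f$ and $R=c\,\epsilon^{-1/8}$.

**Case (A).** An index $\gamma\in\Lambda_p(R)$ satisfies $|t_\gamma/\ell-p|\le R$, and $\#\Lambda_p(R)\lesssim R^3$. Hence Proposition 5.7(c) applies with $\Omega\lesssim R^4$.

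**Case (B).** We estimate the overlap at a point $x$. Put $\nu=x_1/\ell$ and $Z(p)=\lambda(T_p(x_1)-x_2)$. For $\gamma\in\Lambda_p(R)$,
$$\lambda|A_\gamma(x_1)-x_2|\ge|Z(p)|-R(1+|p-\nu|).$$
Regard $p$ as a real variable. Since $\lambda\ell^2=1$, we have $Z'(p)=\varphi''(p\ell)(\nu-p)$.

Consider the points of $P$ on one side of $\nu$, and let $p_0$ minimize $|Z|$ among them. Since $\varphi''$ does not vanish on $[-\rho,\rho]$, every such $p$ satisfies
$$2|Z(p)|\ge|Z(p)-Z(p_0)|\gtrsim|p-p_0|\big(|p-\nu|+|p_0-\nu|\big)\gtrsim|p-p_0|(1+|p-\nu|).$$
Thus $\lambda|A_\gamma(x_1)-x_2|\ge(c|p-p_0|-R)_+$. By Proposition 5.5(b), each side of $\nu$ contributes at most
$$\frac{CR^3}{a\ell}\sum_p\big\langle(c|p-p_0|-R)_+\big\rangle^{-2}\lesssim\frac{R^4}{a\ell}$$
to $O_\Lambda(x)$. Proposition 5.7(b) now gives $\mu(\Lambda,\mathbf 1_{[-h,h]})\lesssim R^4\epsilon$. ∎

*Proof of Theorem 5.2(i).* Let $s$ be the slope of the edge. Let $\Lambda$ consist of all $\gamma\in\Gamma^\circ$ with $\lambda_i|s_\gamma-s|<C_0a_i$, where $i$ is the scale of $\gamma$. This cluster is a union of boundedly many orientations, so $O_\Lambda\lesssim1$. By Proposition 5.7(a), $\mu(\Lambda,\mathbf 1_{[-h,h]})\le1/4$ if $c$ is small.

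Lemma 4.1(b) gives $\|\partial_s^nf^\circ\|_{L^1}\le C_n$. By Lemma 3.2,
$$\|f^\circ\|_{\Lambda^c}\le C_n\sum_{|i-j|\le1}L_iV_ia_i^{-n}\qquad\text{for every }n.$$
Since $\liminf\alpha_i>0$, the left side is negligible. We conclude by Lemmas 2.1 and 4.1(a), noting that $\|f\|_\Gamma\ge\|f\|_2\gtrsim1$. ∎

### 5.4 Optimal Gap Sizes

*Proof of Theorem 5.1(ii).* Suppose that $E=E_j$ consists of $n$ intervals, so that $n\le|E|/(C\ell)$. Let $Q$ be the set of all $p$ for which $[(p-1)\ell,(p+1)\ell]$ lies in one of them. If $C\ge8$, then $Q\subset P$ is a union of $n$ blocks, and $\#Q\ge|E|/(2\ell)$.

By Lemma 4.1(c), the Parseval property and Proposition 5.5(d),
$$\lambda|E|\lesssim\langle g_Q,f^\circ\rangle\le\|g_Q\|_\Gamma\sup_\gamma|\langle f^\circ,\psi_\gamma\rangle|\lesssim V\ell\,\|g_Q\|_\Gamma.$$
Hence $\|g_Q\|_\Gamma\ge c_1U|E|/\ell$, where $c_1$ depends on $w_0$ but not on $C$.

The function $f-g_Q$ is feasible. Minimality and (5.3) yield
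$$\|f^\star-f\|_\Gamma\ge\|f\|_\Gamma-\|f^\star\|_\Gamma\ge\|f\|_\Gamma-\|f-g_Q\|_\Gamma\ge c_1U|E|/\ell-C_1nU.$$
If $C\ge2C_1/c_1$, the right side is at least $c_1U|E|/(2\ell)$. Divide by $\|f\|_\Gamma\asymp U/\ell$. ∎

*Proof of Theorem 5.1(iii).* Let $Q$ consist of those $p\in P$ for which $[(p-1)\ell,(p+1)\ell]$ misses $h\mathbb Z+[0,4^{-j}]$. Since $4^{-j}\le\ell\le h\le1$, we have $\#(P\setminus Q)\lesssim1/h$. As $f-g_Q$ is feasible, Proposition 5.5(a) gives
$$\|f^\star\|_\Gamma\le\|f-g_Q\|_\Gamma\lesssim U/h.$$
This is the first claim. It also implies
$$|\langle f^\star,f\rangle|\lesssim UV\ell/h=\lambda\ell/h\lesssim(\ell/h)\|f\|_2^2.$$
The second claim follows from $\|f-f^\star\|_2\|f\|_2\ge\|f\|_2^2-|\langle f^\star,f\rangle|$. ∎

*Proof of Theorem 5.2(ii).* By Lemma 4.1(c),
$$\|\mathbf 1_Mf\|_2\asymp\sqrt{\lambda h}=U\sqrt{h/\ell}\ge2^{-j/2}.\tag{5.8}$$

**Case 1: $h/\ell\to0$.** Let $\Lambda=\bigcup_{p\in P}\Lambda_p(R+|p|/2)$. An index in the $p$-th set has $|t_\gamma|/\ell\ge|p|/2-R$. Therefore, on $M$,
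$$O_\Lambda\lesssim\sum_p(R+|p|)^3\big\langle(|p|/2-R)_+\big\rangle^{-5}\lesssim R^4.$$
For $R=c(\ell/h)^{1/8}$, Proposition 5.7(a) gives $\mu(\Lambda,\mathbf 1_{[-h,h]})\le1/4$. Up to a negligible term, Lemma 2.1 and Proposition 5.5(a) then give
$$\|f^\star-f\|_2\lesssim U\sum_p(R+|p|/2)^{-9}\lesssim Uh/\ell.$$
Together with (5.8), this proves the claim.

**Case 2: $h/\ell\to\infty$.** We apply Lemma 2.1 to the edge with its hidden part removed. Let $Q=\{p\in P:|p|\le h/\ell-1\}$. Then $g=f-g_Q$ is feasible. Put $n_p=|p|-h/\ell$, and for $R\ge2$ let
$$\Lambda=\bigcup_{p\in P,\ n_p\ge R}\Lambda_p(n_p/2).$$

Split $[-h,h]$ into the sets $E_m=\{t:m\ell\le h-|t|<(m+1)\ell\}$ with $m\ge0$. Each has measure at most $2\ell$. For $\gamma\in\Lambda_p(n_p/2)$, the distance from $t_\gamma$ to $E_m$ is at least $(m+n_p/2)\ell$. Hence, on $E_m\times\mathbb R$,
$$O_\Lambda\lesssim\sum_{n_p\ge R}n_p^3(m+n_p)^{-7}\lesssim R^{-1}(1+m)^{-2}.$$
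Summing Proposition 5.7(a) over $m$ gives $\mu(\Lambda,\mathbf 1_{[-h,h]})\lesssim1/R$. Fix $R$ so large that this coherence is at most $1/4$.

Up to a negligible term, $g=g_{P\setminus Q}$. There are $O(R)$ arcs in this sum with $n_p<R$, and each has analysis norm $O(U)$. Every other arc contributes $O(Un_p^{-2})$ to $\|g\|_{\Gamma^\circ\setminus\Lambda}$. Moreover, (5.2) and Lemma 4.1(a) give
$$\|g\|_{\Gamma\setminus\Gamma^\circ}\le\|g\|_\Delta+\|g_Q\|_{\Delta^c}+\|f\|_{\Gamma\setminus\Gamma^\circ}\lesssim U.$$
Thus $\|g\|_{\Lambda^c}\lesssim U$, and Lemma 2.1 yields $\|f^\star-g\|_2\lesssim U$.

At most four arcs with $p\in P\setminus Q$ meet $M$, so $\|\mathbf 1_Mg\|_2\lesssim U$. It follows that $\|\mathbf 1_Mf^\star\|_2\lesssim U$. Since $f^\star-f=\mathbf 1_Mf^\star-\mathbf 1_Mf$, both remaining claims follow from (5.8). ∎

## 6 Extensions and Further Directions

The following questions are not settled here.

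- *Critical constants:* Corollary 5.3(a) leaves an interval between $c$ and $C$. We do not know whether the transition occurs at a single value. For curved edges, we obtain rapid decay only when $h_j\le2^{-\varepsilon j}\ell_j$ for some $\varepsilon>0$.
- *Many gaps in case (B):* Our lower bounds hold for many gaps in this case, but our upper bound is restricted to one.
- *Other masks:* The proofs use that a multiplier depending only on $x_1$ preserves the frequency $\xi_2$. Scattered two-dimensional masks couple the edge to all coarser scales and need a further argument.

## 7 Proofs

### 7.1 Proofs of Lemmas 3.1 and 3.2

We omit the scale index.

*Proof of Lemma 3.1.* For vertical and boundary elements, take $s_\gamma=-l/L$ and substitute
$$\xi=B_\gamma^\top\eta=\lambda\big((\eta_1+l\eta_2)/L,\ \eta_2\big).$$
Up to the factor $\frac12$ for boundary elements, we get $\hat\Theta_\gamma(\eta)=W(\xi/\lambda)v(\eta_1/\eta_2)$ on $|\xi_1|\le|\xi_2|$. For $l=\pm L$, the expression on the other cone is $W(\xi/\lambda)v(\mp\lambda\eta_1/\xi_1)$.

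On the respective parts of the support, the denominators $\eta_2$ and $\xi_1/\lambda$ have modulus in $[\frac1{16},\frac12]$. The linear map $\eta\mapsto\xi/\lambda$ is uniformly bounded, and the two parts join smoothly. This gives the bounds on the support and on the derivatives. On the spectrum we have $|\xi_2|\ge(1-1/L)|\xi_1|\ge|\xi_1|/2$, so $|\xi_2|\asymp\lambda$.

The point $B_\gamma x_\gamma$ equals $k$ for vertical elements and $\frac12(k_1/L\mp k_2,\pm k_1)$ for boundary elements. In both cases these points are $\frac12$-separated.

For horizontal elements, symmetry gives a representation with the map $y\mapsto(ay_2,\lambda(y_1+ly_2/L))$. The norm of this vector is at least $a|y_1|/2$. We keep this representation for transversal elements.

Tangential horizontal elements occur only if $S>1$, and then $L\ge4S$ on large scales. Their spectrum lies in $|\xi_2/\xi_1-l/L|\le1/L$ and meets $|\xi_2/\xi_1|>1/S$. So $|\xi_2/\xi_1|\ge1/(2S)$ throughout the spectrum, and $s_\gamma=-L/l$ satisfies $1<|s_\gamma|\le2S$. With $z=(ay_1,\lambda(y_2-s_\gamma y_1))$, the previous coordinates equal
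$$(s_\gamma z_1+z_2/L,\ -z_2/s_\gamma).$$
This linear change has bounded entries and determinant $-1$, so it preserves all the stated properties. The separation of the slopes follows from their explicit values. ∎

*Proof of Lemma 3.2.* The case $n=0$ follows from Lemma 3.1. Otherwise, consider the linear form
$$m(\eta)=(\xi_1+s\xi_2)/D_\gamma,\qquad\xi=B_\gamma^\top\eta.$$
For transversal $\gamma$, we have $|\xi_1+s\xi_2|\ge(1-S_0/S)\lambda/16$ on the spectrum. For tangential $\gamma$,
$$m(\eta)=\big(a\eta_1+\lambda(s-s_\gamma)\eta_2\big)/D_\gamma,$$
and $|\eta_1|\lesssim1\lesssim|\eta_2|$ on $\operatorname{supp}\hat\Theta_\gamma$.

In both cases, if $C_0$ is large, then $m$ has bounded coefficients and $|m|\gtrsim1$ on $\operatorname{supp}\hat\Theta_\gamma$. Dividing $\hat\Theta_\gamma$ by $(2\pi\mathrm im)^n$, we obtain
$$\psi_\gamma=D_\gamma^{-n}\,\partial_s^n\big[V\tilde\Theta_\gamma(B_\gamma(\cdot-x_\gamma))\big],$$
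with $\tilde\Theta_\gamma$ bounded in the Schwartz space. Now integrate by parts. The last assertion follows from the separation of the points $B_\gamma x_\gamma$. ∎

### 7.2 Proof of Lemma 4.1

Write $\lambda=\lambda_j$.

(a) We have $\hat{\mathcal C}(\xi)=\int w(t)e^{-2\pi\mathrm i(t\xi_1+\varphi(t)\xi_2)}dt$. On the spectrum of $f_j-f_j^\circ$, the derivative of the phase satisfies $|\xi_1+\varphi'(t)\xi_2|\gtrsim\lambda$. Repeated integration by parts shows that $\hat{\mathcal C}$ and its derivatives are negligible there. Hence $\|f_j-f_j^\circ\|_{L^1}$ is negligible.

Any function $g$ with spectrum in $\operatorname{supp}W(\cdot/\lambda)$ satisfies
$$\|g\|_\Gamma\lesssim\sum_{|i-j|\le1}L_iV_i\|g\|_{L^1}\lesssim\lambda^{3/2}\|g\|_{L^1}.\tag{7.1}$$
This proves (a).

(b) Let $\hat F(\xi)=W(\xi)\omega(\xi_1/\xi_2)$. Writing $f_j^\circ$ as a convolution gives
$$H_j(t,z)=\int w(t-u/\lambda)\,F\big(u,\ z+\lambda(\varphi(t)-\varphi(t-u/\lambda))\big)\,du.$$
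The shift in the second argument and all its $t$-derivatives are $O(|u|)$. Moreover, $\langle t\rangle\lesssim\langle u\rangle$ on the support of the integrand. Since $F$ is a Schwartz function, the uniform bounds follow. If $\operatorname{dist}(t,\operatorname{supp}w)\ge\delta$, then only $|u|\ge\delta\lambda$ contributes, which gives the second assertion.

(c) Uniformly in $t$, the function $H_j(t,\cdot)$ converges in $L^2$ to $w(t)\int F(u,\cdot+\varphi'(t)u)\,du$. The Fourier transform of this limit is $\eta\mapsto w(t)W(-\varphi'(t)\eta,\eta)$, whose $L^2$-norm is comparable to $w(t)$. The same computation with $\hat F=W$ applies to $f_j$. ∎

### 7.3 Proof of Proposition 5.5

**Step 1: The shape of an arc.** Use the coordinates $u=x_1/\ell-p$ and $z=\lambda(x_2-T_p(x_1))$. Then $\partial_{s_p}=\ell^{-1}\partial_u$, and
$$g_p=\lambda\,b(u)\,H_j\big(\ell(p+u),\ z-q(u)\big),\qquad q(u)=\lambda(\varphi-T_p)(\ell(p+u)).$$
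By (5.1), $q$ and its derivatives are uniformly bounded on $[-1,1]$. Hence
$$|\partial_{s_p}^ng_p|\le C_{n,N}\,\lambda\,\ell^{-n}\,\mathbf 1_{\{|u|\le1\}}\langle z\rangle^{-N}.\tag{7.2}$$
For $p\notin P$, Lemma 4.1(b) improves this bound by a negligible factor times $\langle p\ell\rangle^{-2}$. The first assertion of (a) therefore follows from the proof of the second, together with Lemma 4.1(a).

**Step 2: Tangential elements.** By (O), only scales with $|i-j|\le i_0$ occur. On these, $a_i\asymp a$ and $\lambda_i\asymp\lambda$. Write $d_p(\gamma)=1+X_1+X_2+X_3$, with the terms in the order of the definition, and let $\zeta=B_\gamma(x-x_\gamma)$. On the support of $g_p$,
$$X_1\lesssim\langle\zeta\rangle,\qquad X_3\lesssim X_2+|z|+|\zeta|.$$
Thus $d_p(\gamma)\lesssim\langle X_2\rangle\langle z\rangle\langle\zeta\rangle$ there.

Apply Lemma 3.2 with $s=s_p$, noting that $D_\gamma\asymp X_2/\ell\gtrsim aX_2$. Take $n=N$ if $X_2$ exceeds a large constant, and $n=0$ otherwise. With (7.2), this gives
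$$|\langle g_p,\psi_\gamma\rangle|\le C_NV\ell\,d_p(\gamma)^{-N}.\tag{7.3}$$

On these scales, the condition $X_2\le R$ leaves $O(R/(a\ell))$ orientations. The conditions $X_1,X_3\le R$ place $B_\gamma x_\gamma$ within distance $O(R)$ of $B_\gamma(p\ell,\varphi(p\ell))$. This leaves $O(R^2)$ translations in each orientation, and proves (b).

By this count and (7.3), a dyadic summation bounds the tangential part of the sum in (a) by $C_NV\ell/(a\ell)=C_NU$.

**Step 3: Transversal elements.** By (O), only scales $i\ge j-i_0$ occur, so $a_i\gtrsim a$. On the support of $g_p$, Lemma 3.1 and (5.1) give
$$d_p(\gamma)\lesssim\langle\zeta\rangle/(a\ell)\lesssim\lambda_i\ell\,\langle\zeta\rangle.$$
Apply Lemma 3.2 with $n=N+2$. By (7.2), scale $i$ contributes at most $C_NL_iV_i\ell\,(\lambda_i\ell)^{-2}$ to the sum in (a). Here
$$L_iV_i\ell=(\lambda_i/a_i)^{1/2}\lambda_i\ell\lesssim U(\lambda_i/\lambda)^{1/2}\lambda_i\ell\le U(\lambda_i\ell)^{3/2}.$$
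Since $\lambda_i\ell\ge4^{i-j}$, the sum over $i$ is $O(U)$. This completes the proof of (a).

**Step 4: Parts (c) and (d).** For $p,p'\in P$ we have
$$|p-p'|\lesssim d_p(\gamma)+d_{p'}(\gamma).$$
For tangential $\gamma$ in case (B), this follows from $\lambda\ell|s_p-s_{p'}|\gtrsim|p-p'|$. In all other cases it follows from $|t_\gamma/\ell-p|\le d_p(\gamma)$. Choosing $\pi(\gamma)$ to minimize $d_p(\gamma)$ over $p\in P$ proves (c).

By (7.3) and (c), every $\gamma\in\Gamma^\circ$ satisfies
$$|\langle g_P,\psi_\gamma\rangle|\lesssim V\ell\sum_p\langle p-\pi(\gamma)\rangle^{-2}\lesssim V\ell.$$
Together with (a) and Lemma 4.1(a), this bounds all coefficients of $f^\circ$ and $f$.

Finally, (a) gives $\|f\|_\Gamma\lesssim U/\ell$. Conversely, Lemma 4.1(c) gives $\lambda\lesssim\|f\|_2^2\lesssim V\ell\,\|f\|_\Gamma$, so $\|f\|_\Gamma\gtrsim U/\ell$. ∎

### 7.4 Proof of Proposition 5.4

The assertions about $\alpha_j$ and $h_j$ are immediate. Take $S=1$, let $j$ be even, and write $h=2^{-j/2}$. Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $u=\chi(x_1/h)f_j^\circ$. Then $f_j-u$ is feasible, and Lemma 4.1(b) gives
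$$\|f_j^\circ\|_{L^1}\lesssim1,\qquad\|\partial_1^nu\|_{L^1}\le C_nh^{1-n}.$$
By (O), there are three groups of coefficients to consider.

*Transversal elements on scales $i\ge j-i_0$.* By Lemma 3.2, their contribution to $\|u\|_\Gamma$ is at most $C\sum_i\lambda_i^{3/2}h(h\lambda_i)^{-3}\lesssim1$.

*Tangential elements on even scales with $|i-j|\le i_0$.* Here $ha_i\to0$. By Lemma 3.2, each such scale contributes to $\|u\|_\Gamma$ at most
$$CV_ih\sum_{l\in\mathbb Z}\langle ha_il\rangle^{-2}\lesssim V_i/a_i\lesssim2^j.$$

*Tangential elements on odd scales with $|i-j|\le i_0$.* Here $L_i=2$. The Lipschitz bound for $\chi$ and Lemma 3.1 give, on each such scale,
$$\sum_\gamma\big|\langle u,\psi_\gamma\rangle-\chi(t_\gamma/h)\langle f_j^\circ,\psi_\gamma\rangle\big|\lesssim\frac{V_i}{ha_i}\|f_j^\circ\|_{L^1}\lesssim2^{j/2}.$$

Let $\Delta_0$ be the set of vertical indices on scale $j+1$ with $l=k_2=0$ and $|t_\gamma|\le h/2$. The three estimates and Lemma 4.1(a) imply
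$$\|f_j-u\|_\Gamma\le\|f_j\|_\Gamma-\|f_j\|_{\Delta_0}+C2^j.$$

We have $\#\Delta_0\asymp2^{3j/2}$ and $\hat f_j(\xi)=\hat w(\xi_1)W(\xi/\lambda_j)$. Substitute $\xi_2=\lambda_j\eta$ in Plancherel's formula. Dominated convergence shows that, uniformly for $\gamma\in\Delta_0$,
$$\langle f_j,\psi_\gamma\rangle\longrightarrow\frac{\sqrt2}{4}\,w(0)\int W(0,\eta)\,W(0,\eta/4)\,d\eta.$$
This integral is positive. Indeed, on $[\frac14,\frac12]$ the squares of the two nonnegative factors add up to $1$, and $W(0,\eta)$ passes continuously from $1$ to $0$.

Hence $\|f_j\|_{\Delta_0}\gtrsim2^{3j/2}$, and so
$$\|f_j^\star-f_j\|_\Gamma\ge\|f_j\|_\Gamma-\|f_j-u\|_\Gamma\gtrsim2^{3j/2}.$$
Since $\|f_j\|_\Gamma\lesssim2^{3j}$ by (7.1), we obtain $\mathcal E_j\gtrsim2^{-3j/2}$. ∎
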